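\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,hyperref}
\usepackage[lined,boxed]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Push}{\textsc{Push}}
\newcommand{\Relax}{\textsc{Relax}}
\newcommand{\Expire}{\textsc{Expire}}

\title{$2$-stack sorting is linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sorting with two stacks in series goes back to Knuth.
Pierrot and Rossin gave a quadratic algorithm for the pushall case, where nothing is output before the input is exhausted, and then a quadratic algorithm for the general case.
In this article we give an $\bigO(n)$ algorithm which decides whether a permutation of size $n$ is sortable with two stacks in series, with no restriction on the moves, and finds a sorting when there is one.
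The same algorithm describes all pushall sortings in time $\bigO(n)$.
Moreover, we replace the bound $9n+2$ on the number of valid colorings of a $\ominus$-indecomposable permutation by the exact maximum $2n$.
\end{abstract}

\section{Introduction}

Stack-sorting, with one stack and then with several stacks in series, originates in the books of Knuth \cite{Knuth68,Knuth73}.
We consider the machine made of two stacks $H$ and $V$ in series.
It reads a permutation $\sigma=\sigma_1\ldots\sigma_n$ from left to right and has three moves:
\begin{enumerate}
\item[$\rho$:] the next value of the input goes onto $H$ (a \emph{push});
\item[$\lambda$:] the top value of $H$ goes onto $V$ (a \emph{transfer});
\item[$\mu$:] the top value of $V$ goes to the output.
\end{enumerate}
A \emph{sorting} of $\sigma$ is a sequence of moves whose output is $1\,2\ldots n$, and $\sigma$ is \emph{$2$-stack sortable} if it has one.
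A sorting is \emph{pushall} if every $\rho$ comes before every $\mu$.

For one stack, sortability is decided greedily in linear time \cite{Knuth68}.
For two stacks in parallel, Rosenstiehl and Tarjan \cite{RT84} also obtained linear time, by maintaining a compact description of all the configurations that the machine can reach.

Stacks in series have proved harder.
For two of them, Atkinson, Murphy and Ru\v{s}kuc \cite{AMR02} conjectured that the decision problem is NP-complete, whereas Murphy \cite{Murphy02} conjectured that it is polynomial.
Pierrot and Rossin \cite{PR13} introduced pushall sortings and encoded them by \emph{valid colorings} of the permutation.
They showed that a $\ominus$-indecomposable permutation of size $n$ has at most $9n+2$ valid colorings, and deduced an $\bigO(n^2)$ algorithm which decides pushall sortability and describes all pushall sortings.
Building on this, they solved the general decision problem in time $\bigO(n^2)$ \cite{PR17}.
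To our knowledge these are the best known bounds.
For the counting problem and other open questions, see \cite{EPG17,Vatter26}.

In this article we solve both the general problem and the pushall problem in time $\bigO(n)$, which is optimal (Theorems~\ref{thm:main} and~\ref{thm:pushall}).
We also lower $9n+2$ to $2n$, a value reached only by the identity (Theorem~\ref{thm:2n}).
The optimality of quadratic time proved in \cite{PR13} concerns algorithms that write out each coloring of each $\ominus$-indecomposable block.
It does not apply to the decision problem, nor to a description in which colorings share their common parts.

From \cite{PR17} we take the idea of encoding configurations as paths in a layered graph, and the role given to right-to-left minima.
There, the layers correspond to $\ominus$-indecomposable blocks and may have linear size.
Here we cut the permutation horizontally at the right-to-left maxima of the part already read, and we prove that ten nodes per layer are then enough.
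As in \cite{RT84}, the structure is only modified at one end.

\bigskip
Throughout, $p(v)$ is the position of the value $v$ in $\sigma$, and a set of values is identified with the corresponding subsequence of $\sigma$.
An \emph{ascent} of a set $X$ is a pair $(a,b)$ of elements of $X$, not necessarily adjacent, with $a<b$ and $p(a)<p(b)$.
It \emph{spans} $v$ if $a<v<b$.
An \emph{upper subset} of $X$ is a possibly empty set of the form $\{v\in X\mid v\ge\theta\}$.
A permutation is \emph{$\ominus$-indecomposable} if no proper nonempty prefix consists of its largest values.
Running times refer to the usual RAM with words of $\Theta(\log n)$ bits, and all algorithms are deterministic.

In Section~\ref{sec:config} we reduce the machine to three rules acting on sets of values, and we define frames.
Section~\ref{sec:graph} shows how to apply each rule to all configurations at once.
Section~\ref{sec:linear} proves that this takes linear time.
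Section~\ref{sec:pushall} deals with pushall sortings, and Section~\ref{sec:conclusion} mentions some remaining questions.

\section{Stack configurations and frames}\label{sec:config}

\subsection{Clean configurations}

We only consider configurations whose output so far is $1\,2\ldots i$ for some $i\ge0$.
A configuration is \emph{poppable} if the values in the stacks can be taken out in increasing order by moves $\lambda$ and $\mu$.

\begin{thm}[{\cite[Theorem 2.10 and Proposition 2.13]{PR13}}]\label{thm:poppable}
A configuration is poppable if and only if $V$ decreases from bottom to top and
\begin{itemize}
\item[$(\star)$] whenever an ascent $(a,b)$ of $H$ spans a value $v$ lying in the stacks, $v$ lies in $H$ below $b$.
\end{itemize}
Every configuration occurring in a sorting is poppable.
\end{thm}

Let $m$ be the smallest value still in the input, with $m=n+1$ if there is none.
A value already pushed is \emph{live} if it is larger than $m$, and \emph{spent} otherwise.
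We write $S$ for the set of live values and $\ell=\min S$, with $\ell=\infty$ if $S$ is empty.
These depend only on the number of pushes performed.

\emph{Cleaning} a poppable configuration means applying the following two rules as long as possible.
If the top of $V$ is the next value to be output, output it.
If the top $h$ of $H$ is spent, output all remaining values up to $h$.
A configuration is \emph{clean} if neither rule applies.
The exchange argument in the next lemma comes from \cite{PR17}.

\begin{lem}\label{lem:clean}
The second rule can be carried out without moving any value larger than $h$.
Cleaning preserves poppability and the possibility of completing the sorting.
In a clean configuration, $V$ contains no spent value.
\end{lem}

\begin{proof}
All values up to $h$ have been pushed.
If some $a<h$ were in $H$ below some $b>h$, the ascent $(a,b)$ would violate $(\star)$.
So the values at most $h$ occupy the top of $H$, and also the top of $V$ since $V$ is decreasing.
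They form a poppable configuration by themselves.
Thus both rules just erase the smallest values from the stacks, and any way of completing the sorting still works when the moves of these values are omitted.

Suppose that a clean configuration has a spent value in $V$.
Then the top $v$ of $V$ is spent.
As $v$ cannot be output, some $a<v$ lies in $H$.
The top $h$ of $H$ is live, so the ascent $(a,h)$ spans $v$, contradicting $(\star)$.
\end{proof}

Spent values may remain in $H$ under live ones.
We have to allow this, since outputting every value as early as possible can lead to a dead end \cite{PR17}.

\begin{defn}
The \emph{state} of a poppable configuration is the pair $(R,D)$, where $R$ is the set of live values in $H$, and $D\subseteq R$ is the set of those lying above a spent value.
\end{defn}

Cleaning does not change the state.
In a clean configuration $V$ contains exactly $S\setminus R$, and $H$ contains a spent value if and only if $D\ne\varnothing$.
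Condition $(\star)$ gives:
\begin{itemize}
\item[(S1)] if an ascent $(a,b)$ of $R$ spans $v\in S$, then $v\in R$ and $p(v)<p(b)$; in particular $R$ avoids the pattern $132$;
\item[(S2)] if $b\in D$, then $\ell\in R$ and $p(\ell)\le p(b)$.
\end{itemize}

\begin{prop}\label{prop:rules}
The permutation $\sigma$ is $2$-stack sortable if and only if all its values can be pushed under the following rules, starting from $S=R=D=\varnothing$.
\begin{description}
\item[Transfer.] It is allowed when $\ell\in R$. The rightmost element of $R$ is removed from $R$ and $D$.
\item[Push.] Pushing the next value $c$ is allowed when
\begin{itemize}
\item[\rm(P1)] $R\cap[1,c)$ is an upper subset of $S\cap[1,c)$,
\item[\rm(P2)] no ascent of $R$ spans $c$, and
\item[\rm(P3)] $c>\ell$ or $D=\varnothing$.
\end{itemize}
The value $c$ is added to $S$ and $R$, and also to $D$ if $D\neq\varnothing$.
\item[Expiry.] It immediately follows the push of $c=m$. The set $Z$ of elements of $S$ smaller than the new value of $m$ is removed from $S$ and $R$. The new set $D$ consists of the elements of $R\setminus Z$ lying to the right of some element of $R\cap Z$.
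\end{description}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:clean} we may clean after every move.
From a clean configuration only $\lambda$ and $\rho$ are possible, and after $n$ pushes the stacks of a clean configuration are empty.
The updates of $(R,D)$ follow from the definition.
It remains to check that a move from a clean configuration gives a poppable one exactly when the rules allow it.

Let $b$ be the top of $H$, that is, the rightmost element of $R$.
No ascent of $H$ spans $b$, so transferring $b$ preserves $(\star)$.
It keeps $V$ decreasing if and only if all live values smaller than $b$ are in $R$.
By (S1) this is equivalent to $\ell\in R$.

Pushing $c$ preserves $(\star)$ if and only if there are no $a\in H$ and $v\in V$ with $a<v<c$, and no ascent of $H$ spans $c$.
When $D=\varnothing$ these conditions are (P1) and (P2).
Otherwise $H$ contains a spent value, its top is live, and $\ell\in R$.
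If $c<\ell$, this spent value and the top of $H$ form an ascent spanning $c$, so the push is forbidden.
If $c>\ell$, a violation involving a spent value $a$ remains one when $a$ is replaced by $\ell$.
Indeed all values of $V$ exceed $\ell$, and if $(a,b)$ spans $c$ then $\ell$ lies below $b$ by $(\star)$.
So the conditions are again (P1) and (P2).
\end{proof}

From now on we work with these rules, and call \emph{reachable} the states that they produce.
Between a push and the expiry that follows it, $c$ is counted in $S$; (S1) and (S2) still hold at that moment.
We say that $(R,D')$ \emph{dominates} $(R,D)$ if $D'\subseteq D$.
A step allowed from $(R,D)$ is then allowed from $(R,D')$, and the resulting states are in the same relation.

\subsection{Decomposition into frames}

\begin{defn}
Let $c_1>\dots>c_k$ be the right-to-left maxima of $S$, and let $c_{k+1}=0$.
The \emph{frames} are the sets $F_i=S\cap(c_{i+1},c_i]$ for $1\le i\le k$.
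\end{defn}

Thus $c_i$ is both the largest and the rightmost element of $F_i$, and $\ell$ belongs to the last frame $F_k$.

\begin{lem}\label{lem:frames}
In a reachable state, the two ends of an ascent of $R$ lie in the same frame, and $D\subseteq F_k$.
\end{lem}

\begin{proof}
Let $(a,b)$ be an ascent of $R$ with $a\in F_i$ and $b>c_i$.
Then $c_i$ is to the right of $b$, so $a<c_i<b$, which contradicts (S1).
The second claim now follows from (S2).
\end{proof}

The set $R$ will meet each frame in a set of one of two shapes.

\begin{defn}
The \emph{closed} subsets of a frame $F$ are the sets $\{v\in F\mid v\ge\theta\}$, where the \emph{threshold} $\theta$ belongs to $F$.
If $F$ avoids $132$, its \emph{open} subsets are the sets
\[
O(x)=\{v\in F\mid p(v)<x\},\qquad p(\min F)\le x\le p(\max F).
\]
The \emph{fan} $[x_1,x_2]$ is the family of the sets $O(x)$ with $x_1\le x\le x_2$.
\end{defn}

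Closed sets contain $\max F$ and open sets do not.
When $F$ avoids $132$, its elements from $\min F$ rightwards form an increasing sequence, which we call the \emph{spine} of $F$.
The open sets are obtained by removing from $F$ a nonempty final segment of the spine.

Suppose now that the next value $c$ satisfies $\min F<c<\max F$.
Put $L=F\cap[1,c)$ and $U=F\setminus L$.
A set $X\subseteq F$ is \emph{admissible} if $X\cap L$ is an upper subset of $L$ and no ascent of $X$ spans $c$.
We use the following four elements of $F$:
\[
\begin{array}{ll}
f=\min L, & g=\text{the rightmost element of }L,\\
u=\max L,\qquad & w=\text{the smallest element of $U$ to the right of $u$}.
\end{array}
\]

\begin{lem}\label{lem:admissible}
The admissible closed or open subsets of $F$ are the following.
\begin{description}
\item[Type $0$:] the closed sets of threshold larger than $c$. They are disjoint from $L$.
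\item[Type $\alpha$:] the set $O(p(w))$, provided that $p(w)>p(g)$. It contains $L$.
\item[Type $\beta$:] the set $O(p(f))$, provided that $p(w)>p(g)$ and $F\cap[f,g]$ is increasing. It meets $L$ in $\{v\in L\mid v>g\}$.
\end{description}
The sets of types $\alpha$ and $\beta$ both meet $U$ in $\{v\in U\mid p(v)<p(w)\}$, which is an open subset of $U$.
\end{lem}

\begin{proof}
A closed set of threshold $\theta<c$ contains the ascent $(\theta,\max F)$, which spans $c$.
The other closed sets are clearly admissible.

Now assume that $F$ avoids $132$.
Then $g$ is the last term of the spine smaller than $c$.
Let $y$ be the next term.
The elements of $U$ to the right of $u$ are increasing, so $w$ is the leftmost of them.
Hence either $p(w)<p(g)$ or $w=y$.

If $p(w)<p(g)$, then $u$ and $w$ are both larger than $g$ and to its left, so neither is on the spine.
The ascent $(u,w)$ spans $c$ and lies in every open set.

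Suppose that $w=y$.
If an ascent $(a,b)$ of $F$ spans $c$, then $b$ is to the right of $u$, as otherwise $a\,b\,u$ would be a pattern $132$.
So $p(b)\ge p(w)$.
Since $(g,w)$ is such an ascent, an open set has no ascent spanning $c$ exactly when it omits $w$.
The only open set omitting $w$ and containing $g$ is $O(p(w))$, and it contains $L$.
An open set omitting $g$ meets $L$ in an upper subset if and only if it omits all of $F\cap[f,g]$.
This means that it equals $O(p(f))$ and that $F\cap[f,g]$ lies on the spine, that is, is increasing.

The two sets differ only by elements of $L$.
Finally, $U$ avoids $132$ and is increasing from $w$ rightwards, so $p(\min U)\le p(w)\le p(\max U)$.
\end{proof}

\section{Sorting and frame graphs}\label{sec:graph}

\subsection{A description of the reachable states}

\begin{defn}
A \emph{frame graph} has layers of nodes $\Lambda_0,\dots,\Lambda_k$, where $\Lambda_0$ and $\Lambda_k$ have one node each.
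An edge of \emph{level} $i$ goes from $\Lambda_{i-1}$ to $\Lambda_i$ and carries a closed or open subset of $F_i$.
It is \emph{full} if it carries $F_i$.
An edge of level $k$ also carries a \emph{debt} $d$, which is $\infty$ or the position of an element already pushed, with $d\ge p(\ell)$.

A path from $\Lambda_0$ to $\Lambda_k$ \emph{spells} the state $(R,D)$, where $R$ is the union of the sets on its edges, and $D=\{v\in R\cap F_k\mid p(v)\ge d\}$ for the debt $d$ of its last edge.
\end{defn}

Edges with the same ends, set and debt are identified.
We write $\Theta(\nu)$ for the set of thresholds of the closed edges leaving a node $\nu$.
Our graphs spell only reachable states and satisfy the following invariants, which are immediate from each of the constructions below.
\begin{itemize}
\item[(I1)] Every node outside $\Lambda_0$ has an incoming edge. All closed edges of level $i$ end at the same node $z_i$. A closed edge with finite debt is full, and a node has at most one outgoing full edge.
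\item[(I2)] If $\Lambda_i$ has several nodes, then all open edges of level $i$ carry the same set, and none of them ends at $z_i$.
\item[(I3)] The open edges between two given nodes form at most one fan. At level $k$ each fan has a single debt, and after the procedure \Relax{} below there may be two fans.
\end{itemize}
By (I1), every edge of level $k$ is the last edge of some path from $\Lambda_0$.
We now give one procedure for each rule of Proposition~\ref{prop:rules}.

\subsection{Transfers}

The procedure \Relax{} acts on level $k$, and does nothing if $k=0$.
It replaces each fan $[x_1,x_2]$ by $[p(\ell),x_2]$.
For each full edge it adds the fan $[p(\ell),p(c_k)]$, with the same ends and the same debt.

\begin{prop}\label{prop:relax}
After \Relax, the graph spells exactly the states obtained by zero or more transfers from the states spelled before.
\end{prop}

\begin{proof}
Transfers are possible when the last edge contains $\ell$, that is, when it is full or carries $O(x)$ with $x>p(\ell)$.
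If it is full, $F_k$ avoids $132$ by (S1).
Transfers remove the elements of $R$ from right to left until $\ell$ has been removed.
These elements lie in $F_k$ by Lemma~\ref{lem:frames}.
Keeping the same debt removes them from $D$ as well.
\end{proof}

\subsection{Pushes}

The procedure $\Push(c)$ depends on the position of $c$ with respect to the frames.

\paragraph{The value $c$ is a new minimum.}
Suppose that $c<\ell$.
Only (P3) has to be enforced.
The procedure \Relax{} will always have just been applied, so all fans of level $k$ start at $p(\ell)$.
We delete the full edges of finite debt, and replace each fan $[p(\ell),x]$ of debt $d$ by $[p(\ell),\min(x,d)]$.
If two fans leave the same node we keep the larger one.
We then erase all debts and add a new level with a single edge, of debt $\infty$, carrying the new frame $\{c\}$.

\paragraph{The value $c$ is not a new minimum.}
Suppose that $c>\ell$, and let $j$ be the number of indices $i$ with $c_i>c$.
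Put $L=F_j\cap[1,c)$ and $U=F_j\setminus L$, with $L=\varnothing$ if $j=0$.
The frame $F_j$ shrinks to $U$, and the new last frame is
\[
N=\{c\}\cup L\cup F_{j+1}\cup\dots\cup F_k .
\]

We first \emph{merge} the levels $k,k-1,\dots,j+1$.
A \emph{tail} of a node $\nu\in\Lambda_i$ is a path from $\nu$ to $\Lambda_k$.
Its edges together carry a subset of $S_i=F_{i+1}\cup\dots\cup F_k$.
Let $e(\nu)$ be true if some tail of $\nu$ carries $\varnothing$.
Let $T(\nu)$ be the set of $\theta\in S_i$ such that some tail of $\nu$ carries $\{v\in S_i\mid v\ge\theta\}$.
At the node of $\Lambda_k$, $e$ is true and $T$ is empty.
For $\nu\in\Lambda_{i-1}$, $e(\nu)$ is true if and only if an edge carrying $\varnothing$ goes from $\nu$ to a node where $e$ is true.
A nonempty upper subset of $S_{i-1}$ contains $c_i$, so a tail carrying it starts with a closed edge.
Therefore
\begin{equation}\label{eq:merge}
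T(\nu)=
\left\{\begin{array}{ll}T(z_i)&\text{if a full edge leaves }\nu\\ \varnothing&\text{otherwise}\end{array}\right\}
\ \cup\
\left\{\begin{array}{ll}\Theta(\nu)&\text{if }e(z_i)\\ \varnothing&\text{otherwise}\end{array}\right\},
\end{equation}
and $T(\nu)=\varnothing$ if level $i$ has no closed edge.
If $\ell\in T(\nu)$, the corresponding tail consists of full edges and is unique.
We record its debt along with the threshold $\ell$.

We then \emph{complete} the push.
The merged levels are replaced by one level of closed edges for $N$, all going to a new last node.
If $L=\varnothing$, the thresholds at $\nu\in\Lambda_j$ are those of $T(\nu)$, together with $c$ if $e(\nu)$ is true.

If $L\ne\varnothing$, we also \emph{split} level $j$.
We delete its non-admissible edges.
Consider a remaining edge, with end $\nu$, set $X$ and type $\tau$.
Let $d$ be its debt if $j=k$, $\tau=\alpha$ and this debt is at most $p(g)$, and let $d=\infty$ otherwise.
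The edge keeps its origin, now carries $X\cap U$, and goes to a node named $(\nu,\tau,d)$.
The nodes obtained in this way form the new layer $\Lambda_j$.
Their thresholds in $N$ are:
\begin{center}
\begin{tabular}{c|c|c}
node & in all cases & in addition, if $e(\nu)$ is true\\ \hline
$(\nu,0,\infty)$ & none & $c$\\
$(\nu,\alpha,d)$ & $T(\nu)$ & $f$, with debt $d$\\
$(\nu,\beta,\infty)$ & none & the smallest element of $N$ larger than $g$
\end{tabular}
\end{center}
Whether or not $L$ is empty, a threshold $\ell\in T(\nu)$ keeps its recorded debt, and all unspecified debts are $\infty$.
If the new level has no edge, \Push{} \emph{fails}.

\begin{prop}\label{prop:push}
Each path whose state allows the push of $c$ gives one path of the new graph, which spells the resulting state.
Every path of the new graph arises in this way.
\end{prop}

\begin{proof}
For $c<\ell$ we have kept exactly the edges of level $k$ for which $D=\varnothing$.

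Let $c>\ell$, so that (P3) holds.
Consider a path, its set $X$ at level $j$, and the set $Y\subseteq S_j$ carried by its tail from $\Lambda_j$.
By Lemma~\ref{lem:frames}, (P2) only concerns $X$.
If $L=\varnothing$, the push is therefore allowed exactly when $Y$ is an upper subset of $S_j$.
If $L\neq\varnothing$, it is allowed exactly when $X$ is admissible and either $Y=\varnothing$, or $X\supseteq L$ and $Y$ is an upper subset of $S_j$.
After the push, $R$ meets $N$ in $Y\cup(X\cap L)\cup\{c\}$.
By Lemma~\ref{lem:admissible} these are the closed sets listed above.

It remains to check the debts.
For $j<k$, a path allowing the push has $D\ne\varnothing$ exactly when its last edge is full with finite debt.
For $j=k$, this happens exactly when its last edge has type $\alpha$ and debt at most $p(g)$.
In that case $D$ lies on the spine between $f$ and $g$, hence in $L$.
So the new debt $d$ is finite exactly when $D\ne\varnothing$, and the new edge is then full.
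In this situation the elements of $R$ outside $F_k$ are to the left of $\ell$, by Lemma~\ref{lem:frames}.
As $d\ge p(\ell)$, we get $\{v\in N\mid p(v)\ge d\}=D\cup\{c\}$, as required.
\end{proof}

\subsection{Expiries}

An expiry follows the push of a new minimum, so no finite debt is present.
The procedure \Expire{} first \emph{discards} the frames contained in $Z$.
While $k\ge1$ and $F_k\subseteq Z$, we delete the nodes of $\Lambda_{k-1}$ with no outgoing edge, together with their incoming edges.
We then delete level $k$, identify the remaining nodes of $\Lambda_{k-1}$, and decrease $k$.
The edges of the new last level get debt $\infty$.
By (I2) and (I3), at most one fan leaves each node at this level.

If the last frame $F$ still meets $Z$, we \emph{trim} it.
Let $\ell'=\min(F\setminus Z)$.
Put $\delta(\ell')=\infty$ and
\[
\delta(\theta)=\max\Big(p(\ell'),\ \min\{p(v)\mid v\in F\cap Z,\ v\ge\theta\}\Big)\qquad\text{for }\theta\in F\cap Z .
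\]
At each node having thresholds at most $\ell'$, we take the largest such threshold $\theta$, and replace all the corresponding edges by one full edge of debt $\delta(\theta)$.
Each fan $[x_1,x_2]$ becomes $[\max(x_1,p(\ell')),\max(x_2,p(\ell'))]$, with debt $\delta(\min F)$.

\begin{prop}\label{prop:expire}
Apply the expiry rule to all states spelled before \Expire.
The new graph spells only states obtained in this way, and each state obtained is dominated by one that is spelled.
\end{prop}

\begin{proof}
Discarding keeps exactly the beginnings of the old paths.
By Lemma~\ref{lem:frames}, the new set $D$ depends only on the set $X=R\cap F$, and it is empty if $X\cap Z=\varnothing$.
By (S2) it has no element to the left of $\ell'$, so taking the maximum with $p(\ell')$ in $\delta$ is harmless.

A closed set of threshold $\theta\le\ell'$ thus becomes $F\setminus Z$, with debt $\delta(\theta)$.
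Since $\delta$ is nondecreasing, the largest $\theta$ dominates the others.

An open set $O(x)$ either contains the leftmost element of $F\cap Z$ or lies entirely to its left.
In both cases the debt $\delta(\min F)$ gives the correct $D$.
If $x<p(\ell')$, the elements of $F$ with position in $[x,p(\ell'))$ precede $\ell'$ on the spine.
They are therefore in $Z$, and replacing $x$ by $p(\ell')$ does not change $O(x)\setminus Z$.
\end{proof}

\subsection{A decision algorithm}

\begin{algorithm}[H]
\KwData{a permutation $\sigma$ of size $n$}
\KwResult{true if and only if $\sigma$ is $2$-stack sortable}
Start from the frame graph with one node\;
\For{$t$ from $1$ to $n$}{
  $\Push(\sigma_t)$, and return false if it fails\;
  \If{$\sigma_t$ is a right-to-left minimum of $\sigma$}{\Expire\;}
  \Relax\;
}
Return true\;
\caption{Sortable$(\sigma)$}\label{alg:main}
\end{algorithm}

\begin{prop}\label{prop:correct}
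Algorithm~\ref{alg:main} is correct.
\end{prop}

\begin{proof}
By Propositions~\ref{prop:relax}, \ref{prop:push} and~\ref{prop:expire}, at each stage every spelled state is reachable and every reachable state is dominated by a spelled one.
By (I1), the graph spells at least one state as long as \Push{} has not failed.
We conclude with Proposition~\ref{prop:rules}.
\end{proof}

For example, let $\sigma=2\,4\,3\,5\,7\,6\,1$.
After two rounds there is one frame, whose edges carry $\{2,4\}$, $\{4\}$, $\{2\}$ and $\varnothing$.
For $c=3$ the last three are admissible, with types $0$, $\alpha$ and $\beta$.
Pushing $5$ merges the two levels into one, with thresholds $3$ and $5$.
There is no full edge, so no open edge is added.
Pushing $7$ gives the same thresholds.
For $c=6$ no edge is admissible, so $\sigma$ is not sortable.

\section{A linear-time implementation}\label{sec:linear}

\subsection{The layers have bounded size}

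A split creates one node of type $\alpha$ for each debt, and an expiry may create one debt for each node.
The next lemma shows that these two effects do not accumulate.

\begin{lem}\label{lem:width}
During Algorithm~\ref{alg:main}, every layer has at most $10$ nodes.
Before the first expiry, every layer has at most $3$ nodes.
\end{lem}

\begin{proof}
Only a split can enlarge a layer.
If the layer already has several nodes, it is not the last one, so its incoming edges have no debt.
By (I2), all admissible edges entering a given node then have the same type.
So each node gives at most one new node, which we identify with the old one.

Hence we may follow a layer $\Lambda_j$ from a split before which it had one node, until it disappears or has one node again.
This split creates at most one node of type $0$, at most one of type $\beta$, and a set $A$ of nodes of type $\alpha$ with distinct debts.
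Before the first expiry all debts are $\infty$, which gives the bound $3$.

We claim that the nodes $\nu\in A$ never have more than four distinct sets $\Theta(\nu)$.
Assume $|A|\ge2$.
Then $j=k$ at the time of the split, and each node of $A$ starts with a single outgoing edge, which is full.
Call \emph{record} of $\nu$ the set $\Theta(\nu)$ together with the debt of its outgoing full edge, if any; a missing debt counts as $\infty$.
Call a push \emph{absorbing} if $c_{j+1}<c<c_j$.
Records change as follows.
\begin{itemize}
\item \Relax{} does not change them.
\item The push of a new minimum removes a full edge exactly when its debt is finite.
\item A push with $\ell<c<c_{j+1}$ removes the thresholds smaller than $c$.
\item \Expire{} can only remove all closed edges of level $j+1$, or trim them by a rule that depends only on $\Theta(\nu)$.
\item After an absorbing push, the new record is a function of the old record and of $e(\nu)$. By \eqref{eq:merge} and (I2), this function is the same for all $\nu\in A$.
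\end{itemize}
A push with $c>c_j$ destroys the layer.

Until the first push of a new minimum, there is no expiry, and debts have no influence on which moves are allowed.
Moreover all edges entering $A$ carry the same set.
So, by induction with Propositions~\ref{prop:relax} and~\ref{prop:push}, the family of sets carried by the tails of $\nu$ is the same for all $\nu\in A$ during this period.
These nodes thus have the same $e(\nu)$ at each absorbing push, and keep the same $\Theta(\nu)$.

The first push of a new minimum therefore leaves at most two distinct records.
This number does not grow before the next absorbing push, after which it is at most four.
At that moment level $j+1$ has only closed edges, so nodes of $A$ with equal records have identical outgoing edges.
All three procedures preserve this property, which proves the claim.

Thus any layer has at most $6$ distinct sets $\Theta(\nu)$.
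Finite debts are created only by trimming, at a time when no other finite debt is present.
Trimming creates at most one value for each set $\Theta(\nu)$ and one for the fans.
So there are at most $8$ debts at any time, including $\infty$, and $|A|\le8$.
\end{proof}

\subsection{Data structures}

Call \emph{elementary step} a call to \Relax, the push of a new minimum, the merge of one level, the completion of a push, the discarding of one frame, or a trimming.
Each push creates one frame, and each merge or discarding destroys one.
So there are $\bigO(n)$ elementary steps.
By Lemma~\ref{lem:width} and (I3), each involves a bounded number of nodes and fans.
We still have to handle the thresholds, and to compute the quantities that depend on $\sigma$.

\begin{lem}\label{lem:thresholds}
The sets $\Theta(\nu)$ and $T(\nu)$ can be maintained in total time $\bigO(n)$.
\end{lem}

\begin{proof}
The threshold $\ell$ is the only one that can have a finite debt, and we store it separately at each node.
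The other thresholds are stored in increasing order as a linked list of pointers to \emph{bundles}.
A bundle is itself a linked list of thresholds, and may be shared by nodes of the same layer.

To apply \eqref{eq:merge}, we forget the lists of $\Lambda_i$ other than $T(z_i)$, and concatenate the bundles of $T(z_i)$ into one.
This takes constant time for each pointer destroyed.
Each $T(\nu)$ is then obtained from $\Theta(\nu)$ or from the empty list by adding at most one pointer at the front.

The other operations are: adding one threshold at an end of a list, as a new bundle; reading the first threshold; forgetting a list; and reading and removing all thresholds below a given value.
The last one is always applied to all nodes of a layer, so it is compatible with sharing.
As layers have bounded size, it takes constant time, plus constant time for each threshold or pointer destroyed.
Each elementary step creates $\bigO(1)$ thresholds and pointers, and the result follows.
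\end{proof}

The next lemma is a special case of the set-splitting structure of Imai and Asano \cite{IA87}, which extends that of Gabow and Tarjan \cite{GT85}.
We include a proof along their lines for completeness.

\begin{lem}\label{lem:lists}
Consider disjoint lists, initially empty, under three operations: insert a new element at the front of a list; cut a list after a given element; find the list containing a given element.
Any sequence of $\bigO(n)$ operations can be performed in time $\bigO(n)$.
\end{lem}

\begin{proof}
Let $n\ge2$ and $B=\lceil\frac14\log_2 n\rceil$.
Each list is divided into consecutive \emph{blocks}, and each block is stored in a \emph{page}, an array that grows by doubling.
A page is created with one block of at most $B$ elements.
An insertion extends the first block of the list, or creates a page if the list is empty.
A cut divides at most one block, and both parts stay in its page.
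When a page reaches $2B$ elements, we halve its block of more than $B$ elements if there is one, and move each block to a new page of its own.
This costs $\bigO(B)$ and happens $\bigO(n/B)$ times.

In a page, elements are numbered so that numbers decrease along each block.
Each element keeps a bit mask made of itself and of the elements that followed it in its block when it entered the page.
The page keeps the mask of the elements that end a block.
The highest bit common to these two masks, found by table lookup, gives the end of the block.
There we store a pointer to the list.

After a cut, we scan the blocks of both parts in parallel and redirect the pointers of the part with fewer blocks.
Consider the sum of $b\log_2b$ over all lists, where $b$ is the number of boundaries between the blocks of the list.
A cut whose parts have $b'$ and $b''$ boundaries costs $\bigO(1+\min(b',b''))$, and decreases the sum by at least $\min(b',b'')$.
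The sum only increases when a block is halved, by $\bigO(\log n)$ each time, hence by $\bigO(n)$ in total.
\end{proof}

\begin{lem}\label{lem:geometry}
The admissible edges, the new thresholds and debts, and the edges carrying $\varnothing$ can be determined in total time $\bigO(n)$.
\end{lem}

\begin{proof}
We keep the frames on a stack, with their extreme values, and $S$ in a sorted doubly linked list.
The predecessor in value of each $\sigma_t$ among $\sigma_1,\dots,\sigma_{t-1}$ is computed beforehand, by deleting $\sigma_n,\dots,\sigma_1$ in turn from the list $1,\dots,n$.
This lets us insert $c$ and find $f$, $u$ and successors in constant time.

After linear preprocessing, range minima $q(a,b)=\min\{p(v)\mid a\le v\le b\}$ can be obtained in constant time \cite{BFC00}.
If $a$ has been pushed, values still in the input do not affect $q(a,b)$.
This gives the debts $\delta(\theta)$.
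A fan $[x_1,x_2]$ of a frame $F$ contains $\varnothing$ exactly when $x_1=q(\min F,\max F)$.
If $F$ avoids $132$, then $F\cap[f,g]$ is increasing exactly when $q(f,g)=p(f)$.

It remains to find $w$ when the level being split has open edges, to test whether $p(w)>p(g)$, and if so to find $g$.
A fan $[x_1,x_2]$ then contains $O(p(w))$ exactly when it meets the interval $(p(g),p(w)]$, and contains $O(p(f))$ exactly when $x_1=p(f)$.

To this end we give each frame a \emph{core}.
When the frame is created, its core is the largest set carried by its edges.
When the frame loses its smallest values, they are removed from the core.
The core is an upper subset of the frame and contains every set carried at that level.
Since open edges originate from full edges, a frame with open edges is equal to its core.

For an element $v$ of a core other than its maximum, define the \emph{parent} of $v$ as the smallest element of the core that is larger than $v$ and to its right.
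We store the children of each element in increasing order, using Lemma~\ref{lem:lists}.
Each list records its owner and its first element.
The smallest element of a core has no children and is first in its list, if it has a parent.
So it can be removed by at most one cut, and this changes no other parent.

Suppose that the level being split has open edges.
Then $w$ is the parent of $u$.
We have $p(w)>p(g)$ if and only if $w$ is on the spine, that is, $p(w)>p(f)$.
In this case $w$ follows $g$ on the spine, so it is the parent of $g$.
Every element of the frame smaller than $g$ is to the left of $g$, so its parent is at most $g$.
Hence $g$ is the first child of $w$.

Finally we build the lists for the core $K$ of the new frame $N$.
We first remove from the old cores, in increasing order, the values smaller than $c$ that are not in $K$.
The set $K\setminus\{c\}$ is contained in the set $R$ of a state reachable before the push.
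By Lemma~\ref{lem:frames}, each of its ascents lies in one old frame.
So its elements keep their parents, except for its right-to-left maxima, which become the children of $c$.
These are the $c_i\in K$ with $i>j$, and the elements of $K\cap L$ whose parent was in $U$.

If $K$ meets $L$, an edge of type $\alpha$ or $\beta$ exists, so $w$ is to the right of all of $L$.
We saw in the proof of Lemma~\ref{lem:admissible} that the upper end of an ascent spanning $c$ is to the right of $u$, hence is at least $w$.
So the elements of $K\cap L$ with parent in $U$ are the children of $w$ up to $u$.
We cut the list of $w$ after $u$ and give the first part to $c$.
If $K$ does not meet $L$, the list of $c$ starts empty.
In both cases we then insert at its front the $c_i\in K$, in decreasing order.

Each value is inserted in a list at most once, and leaves the cores at most once.
So there are $\bigO(n)$ list operations.
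\end{proof}

\subsection{Final algorithm}

\begin{thm}\label{thm:main}
One can decide in time $\bigO(n)$ whether a permutation of size $n$ is $2$-stack sortable, and compute a sorting if it is.
This complexity is optimal.
\end{thm}

\begin{proof}
Algorithm~\ref{alg:main} is correct by Proposition~\ref{prop:correct}, and runs in time $\bigO(n)$ by Lemmas~\ref{lem:width}, \ref{lem:thresholds} and~\ref{lem:geometry}.

To recover a sorting, we save a bounded amount of data on the level treated by each elementary step: the extreme values of the frame, the nodes and fans, the smallest threshold at each node with its debt, the bits $e$, the elements $g$ and $w$, and the thresholds chosen by trimming.
We then undo the steps in reverse order, maintaining one path on a stack.
The final graph has one node, so this path is initially empty.
\begin{itemize}
\item To undo \Relax: if the last edge was added by it and carries $O(x)$, replace it by an edge from which it came, and note $x$.
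\item To undo a trimming: replace the last edge by an edge from which it came.
\item To undo the discarding of a frame: give the last edge, if any, an end that it had before the identification of nodes, and append any edge leaving this end.
\item To undo the push of a new minimum: remove the last edge, and give the preceding one a debt that it had and for which $D=\varnothing$.
\item To undo another push: remove the last edge, and let $\theta$ be its threshold. If there was a split, replace the edge of level $j$ by an admissible edge from which it came. If $\theta\in S_j$, append full edges until the frame containing $\theta$ is reached, and then the closed edge of threshold $\theta$. Finish the path with edges carrying $\varnothing$ and ending at nodes where $e$ is true.
\end{itemize}
This takes constant time for each elementary step.
By the proofs of Propositions~\ref{prop:relax}--\ref{prop:expire}, the successive paths spell, backwards, a run of the rules of Proposition~\ref{prop:rules}.
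In a round where $x$ was noted, this run transfers the elements of $R$ of position at least $x$; in other rounds it transfers nothing.
Performing these moves on the stacks, and cleaning after each of them, gives a sorting in time $\bigO(n)$.

For optimality, suppose that an algorithm accepts the identity while leaving seven entries unread.
Rearrange these entries into the pattern $2\,4\,3\,5\,7\,6\,1$.
The algorithm still accepts, although a sorting of the new permutation would restrict to a sorting of this pattern.
So at least $n-6$ entries must be read.
\end{proof}

\section{Pushall sortings and valid colorings}\label{sec:pushall}

Following \cite{PR13}, a coloring of the values of $\sigma$ in red and green is \emph{valid} if there is no red pattern $132$, no green pattern $213$, no red element whose position is between those of a green ascent, and no green element spanned by a red ascent.
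By \cite[Theorem 3.8]{PR13}, coloring $H$ red and $V$ green is a bijection from the reachable poppable configurations containing all of $\sigma$ to the valid colorings.
Each valid coloring determines a pushall sorting, computable in linear time, and every pushall sorting is obtained in this way \cite[Sections 2.1 and 3.1]{PR13}.

\subsection{A linear description of all pushall sortings}

\begin{thm}\label{thm:pushall}
Given a permutation $\sigma$ of size $n$, one can decide in time $\bigO(n)$ whether it has a pushall sorting.
If it has, one can compute in the same time a frame graph with at most three nodes per layer and $\bigO(n)$ edges, whose paths are in bijection with the valid colorings of $\sigma$.
These colorings can then be counted with $\bigO(n)$ additions, and listed in time $\bigO(n)$ each.
\end{thm}

\begin{proof}
Run the first $n$ rounds of Algorithm~\ref{alg:main} on $(\sigma_1+1)\ldots(\sigma_n+1)\,1$.
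No value is spent during these rounds, so no dominated state is ever dropped.
The graph thus spells exactly the reachable states.
Up to the shift of values, these are the red sets of the valid colorings of $\sigma$.

Each state is spelled by only one path, by induction.
Indeed, after \Push, a path spelling $R$ is the image of the unique old path spelling $R\setminus\{c\}$.
The last level then has only closed edges.
So a path added by \Relax{} and spelling $R$ comes from the unique path spelling $R\cup F_k$.

Layers have at most three nodes by Lemma~\ref{lem:width}, so level $i$ has $\bigO(|F_i|)$ edges.
Each is described by a threshold or a position, and the fans can be expanded after one scan of $\sigma$.
Counting paths is done layer by layer.
To list them, we first delete the nodes from which $\Lambda_k$ cannot be reached.
\end{proof}

\subsection{The maximal number of valid colorings}

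We use three immediate consequences of the definition of a valid coloring.
\begin{itemize}
\item[(C1)] In a pattern $132$ whose $3$ is red, the $1$ is green and the $2$ is red.
\item[(C2)] In a pattern $213$ whose $2$ is green, the $3$ is red and the $1$ is green.
\item[(C3)] In a pattern $123$ whose $1$ and $3$ have the same color, the $2$ has this color too.
\end{itemize}
Let $\Gamma(\sigma)$ be the graph on the values of $\sigma$ whose edges are the ascents.
It is connected if and only if $\sigma$ is $\ominus$-indecomposable.

\begin{lem}\label{lem:free}
Let $\sigma$ be $\ominus$-indecomposable and let $v$ be one of its values.
At most two colorings of the other values are valid with both colors of $v$.
\end{lem}

\begin{proof}
Consider such a coloring.
Let $P$ and $Q$ be the sets of neighbors of $v$ in $\Gamma(\sigma)$ that are respectively smaller and larger than $v$.
If both are nonempty, (C3) shows that each element of $P$ differs in color from each element of $Q$.
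If $Q$ is empty, the two ends of an ascent of $P$ have the same color by (C3).
So the right-to-left minima of $P$ have a common color, and the other elements of $P$ are red by (C2).
If $P$ is empty, the right-to-left minima of $Q$ similarly have a common color, and the other elements of $Q$ are green by (C1).
In each case there are at most two possibilities on $P\cup Q$.

We show that all other colors are forced.
Let $v=v_0,v_1,\dots,v_r$ be a shortest path in $\Gamma(\sigma)$, with $r\ge2$.
Since $v_i$ and $v_{i+2}$ are not adjacent, $v_{i+1}$ is smaller than both or larger than both.
So the vertices of the path are alternately low and high, and three consecutive ones form a pattern $132$ or $213$.
Call a vertex \emph{marked} if it is low and green, or high and red.
By (C1) and (C2), if the leftmost of $v_i$ and $v_{i+2}$ is marked, then $v_i$, $v_{i+1}$ and $v_{i+2}$ are all marked.

Two adjacent vertices that are both non-adjacent to a third one lie on the same side of it.
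Apply this to $v_{i+2},v_{i+3}$ and $v_i$, and then to $v_i,v_{i+1}$ and $v_{i+3}$.
We find that either $v_{i+2}$ is to the right of $v_i$ for all $i$, or it is to the left for all $i$.
In the first case, color $v$ so that it is marked; then $v_r$ is marked.
In the second case, color $v$ so that it is unmarked; then $v_r$ is unmarked.
Either way the color of $v_r$ is determined by $\sigma$ and $v$.
\end{proof}

\begin{thm}\label{thm:2n}
A $\ominus$-indecomposable permutation of size $n$ has at most $2n$ valid colorings, with equality if and only if it is the identity.
\end{thm}

\begin{proof}
Starting from any connected set of vertices of $\Gamma(\sigma)$, we can add the other vertices one at a time while keeping the set connected.
A valid coloring restricts to a valid coloring.
So by Lemma~\ref{lem:free}, each addition increases the number of valid colorings by at most $2$.
Starting from a single vertex gives the bound $2n$.

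If $\sigma$ is not the identity, $\Gamma(\sigma)$ is connected and not complete, so it has an induced path on three vertices.
This is a pattern $132$ or $213$, which has at most $5$ valid colorings by (C1) or (C2).
Starting from it gives the bound $2n-1$.
The identity has exactly $2n$ valid colorings \cite[Proposition 4.5]{PR13}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Sortability with two stacks in series can be decided in linear time, as for one stack and for two stacks in parallel.
All pushall sortings can be described within the same time, and the maximal number of valid colorings of a $\ominus$-indecomposable permutation is now known exactly.

We have not addressed the counting problem, even for pushall sortable permutations.
Frame graphs evolve deterministically with the permutation and might be useful there.
Another natural question is the complexity of sorting with three stacks in series, for which we know no analogue of Lemma~\ref{lem:frames}.

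\end{document}
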